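\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gafi}{\gamma_5}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ST}{\mathcal{S}}
\newcommand{\Scl}{S_{\rm cl}}
\begin{document}

\begin{center}
{\Large\bf An anticommuting $\gafi$ to all orders}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Higher order calculations in the Standard Model depend on a rule for $\gafi$. Among the dimensional schemes in use, only the non-anticommuting one has been proven consistent to all orders, and it needs new symmetry restoring counter terms at every order. We prove two results. First, the loop of a fermion in a complex representation has no gauge invariant continuation with ordinary $D$-dimensional propagators, whatever polynomial numerator is chosen. Anomaly cancellation does not help: in the Standard Model the finite pentagon of hypercharge bosons is already obstructed. Second, if the $\gafi$-odd loops are kept strictly four-dimensional, everything else may be computed with an anticommuting $\gafi$. In every anomaly-free renormalizable theory the Slavnov--Taylor identity then holds at $D\neq4$, to all orders and with minimal subtraction. Apart from the one-loop determinant, the only finite input is a gauge invariant shift of the masses and Yukawa couplings inside the odd loops.
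\end{abstract}

\section{Introduction}

Precision tests of the Standard Model (SM) call for electroweak corrections at two loops and beyond. In practice these are computed in dimensional regularization (DR) \cite{tHV}, which has no natural place for chiral fermions. The scheme of 't~Hooft, Veltman, Breitenlohner and Maison (BMHV) \cite{tHV,BM} is consistent to all orders, but its $\gafi$ does not anticommute and it breaks the Slavnov--Taylor (ST) identity. The counter terms which repair this are now known to four loops in an abelian model \cite{MSW} and to one loop in the full SM \cite{KSW}; see also \cite{CFV,OV,Ebert}.

Most calculations use instead ``naive'' DR (NDR) \cite{CFH},
\begin{equation}\label{NDR}
\{\gamma^\mu,\gamma^\nu\}=2g^{\mu\nu},\qquad \{\gamma^\mu,\gafi\}=0,\qquad \gafi^2=1,\qquad g^\mu{}_\mu=D=4-2\eps .
\end{equation}
This preserves the symmetry along open fermion lines \cite{Tsai}, but a cyclic trace containing one $\gafi$ vanishes. Such traces have to be supplied by a further prescription, usually a choice of reading point \cite{KKS}. At four loops the result depends on that choice and has been fixed by outside arguments \cite{PT}. For the most developed prescription of this kind, validity in the SM at three loops is a conjecture \cite{Chen}. A recent version of dimensional reduction passes a four-loop test in a supersymmetric model, with anomalous diagrams treated separately \cite{CM}. Nevertheless BMHV remains the only one of these schemes with an all-order proof \cite{KSW}.

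Two other lines of work should be mentioned. i) Invariant constructions exist if one uses a lattice \cite{Luscher}, infinitely many Pauli--Villars fields \cite{FS}, or higher derivatives \cite{Anselmi}. They change the propagators in all diagrams and say nothing about (\ref{NDR}). ii) Hamada, Kawai and Sakai \cite{HKS} continue only the bosons in $D$. They put the fermions on a brane, regulate them by domain wall Pauli--Villars fields, and carry out the renormalization at one loop. The idea of leaving fermion lines uncontinued, which we use below, is theirs.

Our starting point is the paper of Jegerlehner \cite{J}. He showed that a closed Dirac algebra with chiral vertices and a cyclic, non-vanishing $\gafi$ trace leads to four-dimensional fermion propagators. He concluded that no chirally invariant DR exists, and recommended NDR together with a four-dimensional treatment of the odd traces. The first statement leaves open non-cyclic traces, and any prescription which exploits the cancellation of anomalies. The recommendation was supported by one-loop examples and by experience.

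The purpose of this paper is to settle both points. Theorem~1 excludes every polynomial numerator, for every complex representation. Theorems~2 and~3 turn the recommendation into a definite scheme and prove it to all orders. We work in Euclidean perturbation theory, split vectors into four-dimensional and evanescent parts, $k=\hat k+k_\perp$, and set the scale of DR to one.

\section{Exactly gauge invariant Feynman rules}

Consider a renormalizable gauge theory with compact group, scalars $\phi$, and left-handed fermions $\psi$ whose generators satisfy
\begin{equation}\label{dabc}
\tr T_a\{T_b,T_c\}=0 .
\end{equation}
The classical action $\Scl$ is taken in Feynman gauge. It contains ghosts $c,\bar c$, the auxiliary field $b$, and sources $K$ for the BRST variations $s\Phi$ of $A$, $\phi$, the fermions and the non-abelian ghosts.

To separate off infrared questions we use a BRST-exact mass term (cf.\ \cite{BlM}). Let $u$ be an anticommuting constant of ghost number $-1$ with $su=m>0$, and add
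\[
s\int u\left[m\left(\tfrac12A^2+\tfrac12\phi^2+\bar cc\right)+\tfrac12(\psi\psi+\bar\psi\bar\psi)\right].
\]
Every propagator is then a polynomial divided by $k^2+m^2$. All other mass terms, and all terms containing $u$, are treated as vertices. The ST identity reads
\begin{equation}\label{ST}
\ST(\Gamma)\equiv\int\left(\frac{\delta\Gamma}{\delta K}\frac{\delta\Gamma}{\delta\Phi}+b\,\frac{\delta\Gamma}{\delta\bar c}\right)+m\frac{\partial\Gamma}{\partial u}=0 .
\end{equation}

We assign dimension $0$ to $u$, dimension $1$ to $A,\phi,c,\bar c$, dimension $2$ to their sources and to $b$, and dimension $3/2$ to the fermions and their sources. A local functional is called \emph{admissible} if it has dimension at most four and ghost number zero, and is invariant under $SO(4)\times O(D-4)$.

The fermions $\chi=(\psi,\bar\psi)$ are kept four-dimensional: there is an independent two-component field at each value of $x_\perp$. All other fields propagate in $D$ dimensions and are called \emph{bulk} fields. By power counting an admissible action is linear in the sources, and its fermionic part is
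\begin{equation}\label{Schi}
\int\left[\bar\psi\,\bar\sigma^\mu(Z\hat\partial_\mu+V_\mu)\psi+\tfrac12\psi M\psi+\tfrac12\bar\psi\tilde M\bar\psi-K_\psi\,\theta\psi-K_{\bar\psi}\,\tilde\theta\bar\psi\right].
\end{equation}
Here $V$ is linear in $\hat A$, while $\theta$ and $\tilde\theta$ are linear in $c$, and $M,\tilde M$ have dimension at most one.

Closed $\chi$-loops are defined by the four-dimensional one-loop determinant $W[V,M,\tilde M]$, with $Z$ absorbed into $\bar\psi$. We need one known fact about it \cite{Bardeen}; see also \cite{CFV,OV}. The local polynomial of dimension at most four which is free in $W$ can be chosen so that the variation under a gauge transformation with arbitrary matrix parameter $\theta$ is
\begin{equation}\label{anom}
\delta_\theta W={\rm const}\int\tr\theta\,d\!\left(VdV+\tfrac12V^3\right),
\end{equation}
independently of $M$ and $\tilde M$. This vanishes if $V$ and $\theta$ lie in a matrix Lie algebra obeying (\ref{dabc}). We fix $W$ once, and always evaluate it on the \emph{bare} $V,M,\tilde M$.

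The Feynman rules are now as follows. In a graph $G$, contract each $\chi$-line, open or closed, to a point, and call the result $G_\perp$. The new vertices are four-dimensional products of propagators, or Taylor coefficients of $W$. They are smooth, polynomially bounded functions of the $\hat k$, and they conserve the total $k_\perp$. Apply ordinary DR to $G_\perp$. That is, write each bulk denominator as $\int d\alpha\,e^{-\alpha(k^2+m^2)}$, integrate over the $\hat k$, and do the Gaussian $k_\perp$ integrals in $-2\eps$ dimensions. No $k_\perp$ integration is attached to a closed $\chi$-loop.

The quadratic form of the loop momenta has as its determinant the Kirchhoff polynomial $U_\perp$ of $G_\perp$. If $G_\perp$ has $l$ loops, the lowest eigenvalue is at least ${\rm const}\cdot U_\perp/|\alpha|^{l-1}$. Hence for some $N$ the integrand is bounded by
\begin{equation}\label{bound}
{\rm const}\cdot U_\perp^{\,{\rm Re}\,\eps-N}\,(1+|\alpha|)^N e^{-m^2|\alpha|}.
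\end{equation}
Every graph therefore converges for large ${\rm Re}\,\eps$. Section~4 shows that it continues meromorphically in $\eps$.

At large ${\rm Re}\,\eps$, multiplying a bulk line by $k^2+m^2$ gives a total $\alpha$-derivative. The boundary term is the graph with that line contracted. For a self-loop it is zero, because $U_\perp$ is then proportional to $\alpha$. Thus we may integrate by parts in the functional integral over bulk fields, for any variation which is a local polynomial in bulk fields. The Jacobian drops out, as in \cite{BM}.

One further property will be used. At $u=0$ an abelian ghost occurs only in its kinetic term and in source vertices with at most one other quantum leg. It is therefore not attached to any one-particle irreducible (1PI) loop graph, and the abelian part of $\theta$ is never renormalized.

{\bf Lemma 1.} {\it Let $S=\Scl+O(\hbar)$ be admissible, with the abelian ghosts coupled as in $\Scl$ at $u=0$. If $\ST(S)=O(\hbar^L)$, then the regularized vertex functional satisfies $\ST(\Gamma)=\ST(S)+O(\hbar^{L+1})$.}

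To prove this, let $s$ be the transformation defined by the source terms of $S$, and work modulo $\hbar^L$. Then $s^2=0$. So $sc$ defines a deformation of the semisimple part of the gauge algebra, and $\theta=c^aT'_a$ defines a deformed representation with unchanged abelian generators. By Whitehead's lemmas, the first and second cohomology of a semisimple Lie algebra with finite-dimensional coefficients vanish. Both deformations are therefore trivial: $T'$ arises from $T$ by a change of basis of the algebra and a conjugation which fixes the abelian generators. Hence $T'$ obeys (\ref{dabc}).

Invariance of (\ref{Schi}) says that $s$ acts on $V,M,\tilde M$ as a gauge transformation with parameter $\theta$. The $\partial c$ term of $sV=\partial\theta+[V,\theta]$ shows that $V$ lies in the span of the $T'_a$. By (\ref{anom}), $sW=O(\hbar^L)$.

Now integrate out $\chi$. This gives the stationary value of the action, including the external currents, plus $\hbar W$. Integrate by parts with the bulk variations $s\Phi$, which contain no $\chi$. The $\chi$ terms of (\ref{ST}) follow from stationarity. After the usual Legendre transformation, $\ST(\Gamma)$ equals the insertion of $\ST(S)+\hbar\,sW$. At order $\hbar^L$ only the tree insertion of $\ST(S)$ contributes. $\Box$

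\section{Non-existence of an invariant DR with ordinary propagators}

We now show that some departure from the usual integrals is unavoidable. Take massless fermions in a representation $R$, and an external gauge field along a fixed Cartan generator $Y$. The Ward identity for the $n$-point fermion loop is then plain transversality.

By an \emph{ordinary continuation} of this loop we mean any expression
\begin{equation}\label{An}
A_n=\sum_{\text{cyclic orders }\pi}\int d^Dk\;\frac{N_\pi(k_1,\dots,k_n;e_1,\dots,e_n)}{k_1^2\cdots k_n^2}
\end{equation}
with the following properties.
\begin{itemize}
\item Each $N_\pi$ is a homogeneous polynomial of degree $n$ in the line momenta, and is linear in each polarization $e_i$.
\item It is built from $\hat g$, $g_\perp$ and the four-dimensional $\varepsilon$-tensor, with coefficients rational in $D$ and regular at $D=4$.
\item At $D=4$, on four-dimensional vectors, it equals the numerator for Weyl fermions.
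\end{itemize}
No Dirac algebra is assumed, and $N_\pi$ may depend on $R$ in any way. The class contains BMHV with arbitrary evanescent gauge vertices, all averages over reading points, and evanescent contact vertices. External momenta and polarizations are $D$-dimensional, as they are when the loop sits inside a larger graph.

{\bf Theorem 1.} {\it If $n\geq3$ is odd and $\tr Y^n\neq0$, no ordinary continuation $A_n$ is transverse in all its legs for generic $D$.}

Local counter terms cannot change this, since $A_n$ is homogeneous of non-integer degree. If $R$ is not equivalent to $\bar R$, its weights are not symmetric under a change of sign, so $\tr Y^n\neq0$ for some $Y$ and some odd $n\geq3$. If $R\simeq\bar R$, the odd traces with gauge vertices cancel between the two directions of the loop, and NDR is invariant. Thus \emph{the loops with gauge vertices have an invariant ordinary continuation if and only if $R\simeq\bar R$}. For the hypercharges of one SM generation,
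\[
\tr Y^3=0,\qquad \tr Y^5=6\left(\tfrac16\right)^5+3\left(-\tfrac23\right)^5+3\left(\tfrac13\right)^5+2\left(-\tfrac12\right)^5+1=\tfrac59 .
\]

For $n=3$ the theorem follows from the Adler--Bell--Jackiw anomaly \cite{ABJ}: the divergence of the Weyl triangle is a polynomial, and no polynomial added to the triangle removes it in all three legs. For $n\geq5$ we assume that $A_n$ is transverse and extract from it a transverse triangle. This takes four steps.

{\it a) Separating the cycles.} Let $D$ be a large odd integer. One-loop integrals are then finite. Away from the total diagonal $x_1=\dots=x_n$, the Fourier transform of (\ref{An}) is a sum of products of derivatives of $\Delta(x_{ij})\propto|x_{ij}|^{2-D}$, where $x_{ij}=x_i-x_j$.

At separated points it has the form $\sum_CA_C$. The sum runs over unoriented cycles through the $n$ points, and $A_C$ is a rational function times $\prod_{ij\in C}|x_{ij}|$. The $x_{ij}^2$ are distinct irreducible polynomials. Distinct products of their square roots are therefore linearly independent over the rational functions. So each $A_C$ is conserved in every point.

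{\it b) Removing vertices.} Let $j$ have neighbours $a$ and $b$ on $C$. As a function of $x_j$, $A_C$ is a divergence-free vector field, singular only at $x_a$ and $x_b$, and of order $|x_j|^{4-2D}$ at infinity. The flux out of $x_a$ thus equals the flux into $x_b$. We call it the flux of $j$ from $a$ to $b$. It is conserved in the other points, since the sphere of integration can be held fixed while they move.

The flux does not depend on the radius $r$ of a small sphere around $x_a$, so it is the $r^0$ term of the expansion in $r$. This term involves finitely many Taylor coefficients of $\Delta(x_j-x_b)$, and angular averages whose denominators are $D,D+2,\dots$. It is again a product of propagators, along $C$ with $j$ removed. Its numerator has degree lower by one, and its coefficients are rational in $D$ and regular at $D=4$.

The Ward identity also holds at $x_j=x_a$, so the total flux of $A_n$ out of $x_a$ vanishes. The cycles $C'$ through the other $n-1$ points are independent, as in a). Hence for each $C'$ the fluxes leaving $a$ along its two edges are opposite. In other words, the flux of $j$ along an orientation of $C'$ is the same on whichever edge $j$ is inserted.

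Now orient the triangle $123$, insert the points $4,\dots,n$ anywhere, and take all $n-3$ fluxes along the orientation. Their order is immaterial: the result is the integral of the points on each edge over nested spheres around the start of that edge. Since any point can be taken first, the result does not depend on where the points were inserted. Since $n-3$ is even, it does not depend on the orientation. We obtain a single function $t(x_1,x_2,x_3)$, conserved at separated points.

{\it c) Contact terms.} Smear $x_1$ and $x_2$ inside a ball, and keep $x_3,\dots,x_n$ distinct and outside it. Each term of $A_n$ becomes $\prod_{ij\in E}|x_{ij}|$ times an analytic function divided by powers of the $x_{ij}^2$. Here $E$ is the set of edges of the cycle which join two unsmeared points.

The independence argument of a) applies again, now in the ring of convergent power series at a point $x_3=\dots=x_n$. So the terms for which $E$ is the path $3,4,\dots,n$ satisfy all the Ward identities by themselves, including those at $x_1=x_2$. These terms are the cycles $(1,2,3,\dots,n)$ and $(2,1,3,\dots,n)$.

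Integrate them over $x_4,\dots,x_n$ on nested small spheres around $x_3$. This gives a triangle $T^{(3)}$ with a cubic numerator $N^{(3)}$. It equals $2t$ at separated points. It is conserved in all three points wherever $x_3$ differs from the other two, including at $x_1=x_2$. Define $T^{(1)}$ and $T^{(2)}$ in the same way.

To combine the three, let $k_b$ be the momentum of the line opposite to vertex $b$, and decompose
\[
N^{(a)}=h^{(a)}+\sum_bk_b^2X^{(a)}_b ,
\]
with $h^{(a)}$ harmonic in each line momentum. This decomposition is regular at $D=4$. Let $T$ be the triangle with numerator
\begin{equation}\label{glue}
N=h^{(3)}+\sum_ak_a^2X^{(a)}_a .
\end{equation}
A factor $k_b^2$ turns its line into a contact term. Where $x_a$ differs from the other two points, $T-T^{(a)}$ is therefore the triangle with the harmonic numerator $h^{(3)}-h^{(a)}$. This triangle vanishes at separated points.

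It has no contact terms in that region either. Indeed, if $h$ is harmonic of degree $l$, the distribution $h(\partial)\Delta$ is the spherical principal value of its values at $x\neq0$. To see this, continue $h(\partial)|x|^\nu\propto h(x)|x|^{\nu-2l}$ to $\nu=2-D$, using that the angular average of $h$ times a test function is $O(|x|^{2l})$. Principal values commute with multiplication by the other, smooth, propagators. Hence $T=T^{(a)}$ in that region, and $T$ is conserved everywhere off the total diagonal.

{\it d) Return to four dimensions.} In momentum space $p_a\cdot T$ is now a polynomial. It is homogeneous of the odd degree $D-2$, but even under $p\to-p$. So it vanishes for all large odd $D$.

For general $D$, Feynman parameters give
\[
p_a\cdot T=\frac{\Gamma(3-D/2)}{(4\pi)^{D/2}}\sum_jr_j(D)\int dx\,P_j\,F^{D/2-3},
\]
with rational $r_j$ and polynomial $P_j$. By scaling the momenta we may assume $0\leq F\leq1$. After clearing denominators, the sum is holomorphic and polynomially bounded in a right half plane. By Carlson's theorem, such a function vanishes identically if it vanishes at all large odd integers. Thus $T$ is transverse for all $D$.

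At $D=4$ the operations in b) act on the Weyl loop. There each flux simply deletes a vertex, by Gauss' law, with a sign given by the direction of the fermion flow. An even number of vertices is deleted. So at separated points $t$ is $\kappa\,T_{\rm Weyl}$, where $\kappa$ is a non-zero multiple of $\tr Y^n$.

By the principal value argument, the harmonic part of (\ref{glue}) at $D=4$ agrees with that of $\kappa\,T_{\rm Weyl}$ off the total diagonal. The terms containing a $k_a^2$ are bubbles. Evanescent terms of $N$ contribute only through the local one-loop pole. For generic four-dimensional momenta the finite part of $T$ is therefore
\[
\kappa\,T_{\rm Weyl}+\sum_aP_a\ln p_a^2+P_0 ,
\]
with polynomials $P_a$ and $P_0$. This expression is transverse. The divergence of $T_{\rm Weyl}$ is a polynomial, so the logarithmic terms are transverse by themselves. Then $\kappa\,T_{\rm Weyl}+P_0$ is transverse, which contradicts the anomaly. $\Box$

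The obstruction is thus the ordinary triangle anomaly. It sits inside every odd polygon as a multiple flux, and there it is weighted by $\tr Y^n$ instead of $\tr Y^3$.

\section{Locality of the counter terms}

The rules of Section~2 escape Theorem~1 because the $\chi$ denominators are four-dimensional. For the same reason the standard locality theorem of DR does not apply to them. A $\chi$-line carries any $k_\perp$ at no cost, so that even a tree subgraph of $G$ can be a loop of $G_\perp$. We show that in a renormalizable theory this produces no new divergences. The argument combines Hepp sectors \cite{Hepp} with the extension of distributions, in the spirit of \cite{EG}.

{\bf Lemma 2.} {\it Let $S=\Scl+O(\hbar)$ be admissible, with coefficients meromorphic in $\eps$.

(i) If $\Gamma$ is finite at $\eps=0$ below order $\hbar^L$, its pole part at order $\hbar^L$ is an admissible local functional, polynomial in $m$.

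(ii) If $\Gamma$ is finite to all orders, its limit on four-dimensional fields is the BPHZ vertex functional of a four-dimensional action $S_4=\Scl+O(\hbar)$ of dimension at most four.}

{\it a) Parametric form.} Give the $\chi$-lines Schwinger parameters too, and multiply each closed $\chi$-loop by $\tau^\lambda$, where $\tau$ is the sum of its parameters. Two renormalizations of a one-loop graph differ by a local polynomial. So there is an admissible $w(\lambda)$ such that the loop plus $w(\lambda)$ is holomorphic at $\lambda=0$, with value $W$. We use the action $S+\hbar w(\lambda)$. By (\ref{bound}), $\Gamma$ has no pole at $\lambda=0$ for large ${\rm Re}\,\eps$, and hence none after continuation in $\eps$.

A subgraph is a set of lines with their end points. Its $\chi$-lines form closed loops and open paths; a fermion vertex with no $\chi$-line in the subgraph counts as an open path. Different open paths may lie on the same $\chi$-line of the full graph. We therefore allow graphs $H$, possibly disconnected, whose open paths are grouped into classes. In $H_\perp$ each class and each closed loop is contracted to a point.

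We regard $e^{-m^2|\alpha|}$ as a test function. The momentum integrals then give
\begin{equation}\label{IH}
I_H(\alpha,p)=\hat U^{-2}\,U_\perp^{\,\eps}\prod\tau^\lambda\;P\,e^{-Q}.
\end{equation}
Here $\hat U$ is the Kirchhoff polynomial of $H$, and $Q$ is quadratic in the external momenta $p$. The factor $P$ is polynomial in $p$, $\alpha$, $\eps$, $1/\hat U$ and $1/U_\perp$. We need three facts.

(A) In a sector $\alpha_1\leq\dots\leq\alpha_E$ put $\alpha_j=t_j\cdots t_E$. Then $\hat U$, $U_\perp$ and $\tau$ are monomials times non-vanishing polynomials, and $Q$ is smooth and divisible by $t_E$. The exponent of $t_j$ is an integer plus $a_j\eps+b_j\lambda$. Here $a_j$ counts the loops which the first $j$ lines form in $H_\perp$, and $b_j$ counts their closed $\chi$-loops. If $a_j=b_j=0$, these lines have no loop in either graph, and nothing is singular at $t_j=0$.

So $I_H$ is a meromorphic family of distributions on the closed orthant $\alpha\geq0$. Near the origin its poles lie on lines $a\eps+b\lambda=0$. At any fixed order, choose a torus $|\lambda|=r_2\ll|\eps|=r_1\ll1$ which misses them. The \emph{singular part} of a family consists of the terms of its Laurent series on the torus which contain a negative power. A family without such terms is \emph{regular}.

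(B) Let $\omega(H)$ be the usual four-dimensional degree of divergence, summed over components. Under a scaling of all $\alpha$, the term of order $r$ in $p$ of $I_H\,d\alpha$ has degree at least $(r-\omega)/2$, up to $O(\eps,\lambda)$. For connected $H$, $\omega$ is at most four minus the dimensions of the external legs and sources. An open path has two ends of dimension $3/2$. Hence a connected graph with an open path has $\omega\leq1$, and \emph{a connected graph with two or more open paths has $\omega\leq-2$}.

(C) Suppose a family is regular away from a face $\alpha_J=0$, where $J$ is a set of lines, and has positive degree at that face. Then it is regular. Indeed, cut out the region $|\alpha_J|\lesssim\eta$ with a smooth function. The resulting families are regular, and they converge uniformly on the torus as $\eta\to0$.

{\it b) Subtractions.} We construct, for 1PI graphs $\gamma$ with $\omega(\gamma)\geq0$, counter terms
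\begin{equation}\label{C}
C_\gamma=\sum_\beta c_\beta(p)\,\partial^\beta\delta(\alpha_\gamma),\qquad \deg c_\beta+2|\beta|\leq\omega(\gamma),
\end{equation}
with polynomial $c_\beta$. Let $R_H$ be the sum, over all families of vertex-disjoint subgraphs of this kind, of $I_H$ with each member replaced by its counter term. Let $R'_H$ be the same sum without $C_H$. Every term obeys the degree bound in (B).

Integrated against the mass exponential, $C_\gamma$ is an admissible vertex, polynomial in $m$. Moreover, what remains of $H$ obeys the original Feynman rules. This is because $\gamma$ has at most one open path, so contracting it commutes with passing to $H_\perp$. And if it has one, then $\beta=0$ by (B), so no derivative acts on the factor $\tau^\lambda$ of a loop passing through $\gamma$.

We prove by induction on the number of lines that the $C_\gamma$ can be chosen to make every $R_H$ regular.

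First, $R'_H$ is regular away from $\alpha=0$. Consider a point where exactly the parameters of a proper subset $J$ vanish, and use a second induction on $|J|$. Only counter terms inside $J$ contribute near this point. Integrating over the loop momenta of $J$ and $J_\perp$ first gives
\begin{equation}\label{fact}
R'_H=\langle R_J\rangle .
\end{equation}
The bracket is the non-degenerate Gaussian integral over the remaining loop momenta. It includes the smooth factors $\tau^\lambda$ of loops not contained in $J$.

Expand $R_J$ in its external momenta through order $\omega(J)$. The polynomial part contributes a regular term, by the first induction. Since $Q_J=O(|\alpha_J|)$, the remainder still has positive degree at $\alpha_J=0$ after the Gaussian integration. It is regular off that face, because $R'_H$ and the polynomial part are. By (C) it is regular.

At $\alpha=0$ there are three cases.
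\begin{enumerate}
\item $\omega(H)<0$. Then (C) applies directly.
\item $H$ has a component with at most one open path, and is either disconnected or one-particle reducible. Split off that component, or cut a bridge of it. The loop momenta of both $H$ and $H_\perp$ then separate. So $R_H$ is a sum of products of regular distributions in disjoint sets of parameters.
\item $H$ is 1PI and $\omega(H)\geq0$. The singular part of $R'_H$ is supported at $\alpha=0$. By (C), neither the Taylor remainder beyond order $\omega(H)$ nor a term $\alpha^\beta p^r$ with $r+2|\beta|>\omega(H)$ contributes to it. It therefore has the form (\ref{C}), and we define $C_H$ as its negative.
\end{enumerate}
These cases are exhaustive: if every component has at least two open paths, then $\omega\leq-2$ by (B). This is the step which requires renormalizability.

{\it c) The limit.} Put $\eps=\lambda=0$ in $R_H$, with four-dimensional external arguments. In the open orthant we recover the four-dimensional integrand. The degree bound persists by the maximum principle. Equation (\ref{fact}) persists with a four-dimensional bracket, because $R_J$ is finite and the $k_\perp$ integral of an invariant polynomial is its value at $k_\perp=0$ up to $O(\eps)$.

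By the induction above, these properties determine $R_H$ from the smaller graphs, except for a finite term (\ref{C}) in case~3. The same construction can be made in four dimensions with the regulator $\prod\alpha^\lambda$. That gives analytic renormalization \cite{Speer}, which we take as our reference BPHZ scheme. The two families of amplitudes thus differ by finite local counter terms.

{\it d) Summing the graphs.} Let $C(S_R)$ be the sum of all counter terms for an admissible action $S_R$, whose couplings are treated as independent variables. Since $C=O(\hbar)$, the equation
\[
S+\hbar w(\lambda)=S_R+C(S_R)
\]
has a unique solution $S_R$. At order $\hbar^L$, $\Gamma$ equals the $\hbar^L$ term of $S_R$ plus a polynomial in the lower order couplings with regular coefficients.

As $\Gamma$ has no pole in $\lambda$, induction shows that $S_R$ has none, and we put $\lambda=0$. If $\Gamma$ is finite in $\eps$ below order $L$, then so is $S_R$. The pole of $\Gamma$ at order $L$ is then that of $S_R$, which proves (i). If $\Gamma$ is finite to all orders, so is $S_R$, and c) proves (ii). $\Box$

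\section{Conclusion for practical calculations}

We are left with two gauge invariant ways to compute.

\subsection*{i) All fermion lines four-dimensional}

{\bf Theorem 2.} {\it With the rules of Section~2, minimal subtraction yields a bare action $S=\Scl+\sum_{L\geq1}\hbar^LP_L$, where the $P_L$ are admissible pure poles in $\eps$, such that $\ST(S)=0$. The vertex functional satisfies (\ref{ST}) for all $D$ and to all orders. Its limit at $\eps=0$ exists and is a BPHZ vertex functional of the four-dimensional theory.}

The proof is the usual induction \cite{ZJ}, for which Lemmas~1 and~2 supply the input. Suppose that $P_1,\dots,P_{L-1}$ make $\Gamma$ finite below order $L$, and that
\[
\ST(S)=\hbar^L\Delta_L+O(\hbar^{L+1}).
\]
The term $\Delta_L$ is bilinear in the $P_l$. It is a pure pole, because contracting one field with one source closes no index loop and so produces no factor of $\eps$.

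By Lemma~2 the pole of $\Gamma$ at order $L$ is an admissible functional, which we call $-P_L$. Let $\mathcal B$ be the linearization of $\ST$ at $\Scl$. The pole part of the identity in Lemma~1 is $-\mathcal BP_L=\Delta_L$. Adding $\hbar^LP_L$ to $S$ therefore removes both the pole and the breaking at order $L$. In the end $\ST(S)=0$. Lemma~1 then gives $\ST(\Gamma)=0$, and Lemma~2(ii) identifies the limit. $\Box$

The counter terms are polynomial in $m$ and $u$. Setting $m=u=0$ gives the bare action of the original theory.

\subsection*{ii) Anticommuting $\gafi$ with four-dimensional odd loops}

Now describe the fermions by a bulk field $\Psi$, in four-component Majorana notation, with the algebra (\ref{NDR}). Here $\gafi$ is one more generator of the Clifford algebra. The trace is cyclic, with $\tr1=4$, and vanishes on every non-trivial antisymmetrized product of generators. These rules are consistent: for any given graph they are those of $4+8j$ dimensions with $j$ large, up to the normalization of the trace. The action of $\Psi$ is BRST invariant in $D$ dimensions.

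To supply the odd traces, add two four-dimensional copies $\chi_\pm$ of the fermions. In them $\gafi$ is represented by $\pm\hat\gamma_5$, where $\hat\gamma_5$ is the usual product of the four $\hat\gamma^\mu$. Give their closed loops the weights $\pm\frac12$. For equal couplings they contribute
\begin{equation}\label{odd}
\tfrac12\,(W_+-W_-),
\end{equation}
which is the $\gafi$-odd part of the determinant. The fields $\chi_\pm$ never occur as external particles. \emph{Every graph without a $\chi$-loop is an ordinary NDR graph.}

The $\varepsilon$-tensor of (\ref{odd}) can act on $\Psi$-lines. Counter terms may therefore contain
\[
\Omega=\gafi\,\hat\gamma_5,\qquad\Omega^2=1 .
\]
This element commutes with $\hat\gamma^\mu$ and $\gafi$. In four dimensions $\Psi$ thus splits into components $\Psi_\pm$ with $\Omega=\pm1$, and the NDR trace is the mean of their two traces. The physical fermion is $\Psi_+$.

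{\bf Theorem 3.} {\it One can choose gauge invariant mass and Yukawa matrices $M_\pm=M+O(\hbar)$ for $\chi_\pm$, together with finite wave function factors, such that the following holds. After minimal subtraction the ST identity is satisfied for all $D$. The limit $\eps\to0$, restricted to $\chi_\pm=\Psi_-=0$, is a BPHZ vertex functional of the chiral theory and satisfies its ST identity, to all orders.}

The wave function factors drop out of closed loops. In a theory without Yukawa couplings and fermion masses, no shift remains at $m=u=0$.

To prove the theorem, note that Sections~2 and~4 allow bulk fermions, and that each of $W_\pm$ is invariant by itself. Loop weights are compatible with the subtractions, since contracting a subgraph preserves the total number of closed loops of each species. So Theorem~2 holds for any invariant choice of the classical couplings of $\chi_\pm$, which may depend on $\hbar$ as a parameter.

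The limit is a four-dimensional BPHZ theory with four species,
\[
\Psi_+,\ \Psi_-,\ \chi_+,\ \chi_-\qquad\text{with loop weights}\qquad \tfrac12,\ \tfrac12,\ \tfrac12,\ -\tfrac12 .
\]
Each species has a term of the form (\ref{Schi}) in $S_4$. Suppose the term of $\chi_\pm$ equals that of $\Psi_\pm$ for both signs. The reference scheme treats all species alike, so the weights then add up to one for the physical fermion and to zero for its mirror image. This is the chiral theory. Its ST identity is the restriction of (\ref{ST}), because each species occurs there in pairs. It remains to arrange this equality.

Fix a sign, and suppose the two terms differ by $\hbar^Lf+O(\hbar^{L+1})$. The 1PI functions with one open line of either species then differ by the same amount, since the rest of each graph is common to both. They obey the same ST identity. Subtracting the two identities gives $\mathcal Bf=0$.

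Write $f$ as a variation of the coefficients in (\ref{Schi}). The source part of $\mathcal Bf=0$ says that $\delta\theta$ and $\delta\tilde\theta$ are first order deformations of the representation. They leave the abelian generators fixed. By Whitehead's lemma they are removed by constant linear transformations of $\psi$ and $\bar\psi$.

The rest of $\mathcal Bf=0$ then says three things: $\delta Z$ commutes with the $T_a$; $\delta V=\delta Z\,V$; and $\delta M,\delta\tilde M$ transform like $M,\tilde M$. The first two describe a rescaling of $\bar\psi$. As for the third, the classical ST identity is linear in $M$ and $\tilde M$. So $M-\hbar^L\delta M$ and $\tilde M-\hbar^L\delta\tilde M$ define another exact solution of it.

Make these changes in the classical action of $\chi_\pm$. They cancel $f$ at order $\hbar^L$, and they affect all other terms of $S_4$ only at higher order. Induction on $L$ completes the proof. $\Box$

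The shifts $M_\pm$ are not symmetry restoring terms, since the ST identity holds for any invariant choice. They ensure that the same particle circulates in the even and in the odd part of a loop. The Appendix shows that they do not vanish.

Summary: for complex representations, gauge invariance at $D\neq4$ cannot be obtained by any polynomial choice of numerator, even if the anomalies cancel. It is obtained if the odd loops have four-dimensional denominators as well as four-dimensional traces. With this reading, and with the shifts $M_\pm$, the procedure recommended in \cite{J} is correct to all orders. No reading point is needed, and no symmetry has to be restored outside the one-loop determinant.

The limits of these results are as follows. Graphs with odd loops are not standard DR integrals, since the factor $U_\perp^\eps$ in (\ref{IH}) belongs to the contracted graph. Theorem~1 concerns exact invariance, with the physical space a subspace of the $D$-dimensional one. It does not exclude that a reading point prescription gives correct renormalized results up to some order, and it does not cover dimensional reduction. Theorems~2 and~3 concern the ultraviolet problem in renormalizable theories. We have not treated the infrared limit $m\to0$ of the Green functions, nor operators of dimension above four.

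\section*{Appendix: Comparing the two kinds of fermion line at one loop}

Take a quark of mass $M$ coupled to gluons, and put $a=g^2/16\pi^2$. Let $x$ be the sum of the Feynman parameters of the bulk lines of a one-loop graph. Then $U_\perp/\hat U=x$. A $\chi$-line therefore differs from an NDR line by four-dimensional numerator algebra and by a factor $x^\eps$. For example, the NDR self-energy is
\[
\Sigma(p)=aC_F\,\Gamma(\eps)(4\pi)^\eps\int_0^1dx\,F^{-\eps}\left[(2-2\eps)\,x\,i\gamma\!\cdot\!p+(4-2\eps)M\right],
\]
where $F$ is the usual Feynman denominator. For a $\chi$-line the bracket becomes $x^\eps\,[\,2x\,i\gamma\!\cdot\!p+4M\,]$.

The table gives, for each divergent graph, the function of $x$ which multiplies $a/\eps$. The last column is the limit of $\eps^{-1}\int_0^1dx$ of the $\chi$ entry minus the NDR entry.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcccc}
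graph & colour & NDR & $\chi$ & difference\\ \hline
self-energy, $i\gamma\!\cdot\!p$ & $C_F$ & $(2-2\eps)x$ & $2x^{1+\eps}$ & $\frac12$\\
self-energy, $M$ & $C_F$ & $4-2\eps$ & $4x^\eps$ & $-2$\\
abelian vertex & $C_F-\frac12C_A$ & $2(1-\eps)^2(1-x)$ & $2(1-x)x^\eps$ & $\frac12$\\
three-gluon vertex & $\frac12C_A$ & $(6-4\eps)x$ & $6x^{1+\eps}$ & $\frac12$\\
source vertex $K_\psi c\psi$ & $\frac12C_A$ & $(2-\eps)x$ & $2x^{1+\eps}$ & $0$
\end{tabular}
\end{center}

The source vertex is unchanged. In the sum of the two gluon vertex graphs the $C_A$ terms cancel, leaving $\frac12aC_F$. This equals the change of the kinetic term. The two kinds of line therefore have the same gauge coupling without any adjustment, as the proof of Theorem~3 requires.

The masses do differ. After rescaling the field, the mass of $\chi_\pm$ is multiplied by $1-2aC_F-\frac12aC_F$ relative to that of $\Psi$. The QCD part of the shift is thus
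\[
M_\pm=M\left(1+\tfrac52\,aC_F+\dots\right)=M\left(1+\frac{5\alpha_s}{6\pi}+\dots\right).
\]
Gauge invariance gives the same factor for the Yukawa coupling which generates $M$.

\end{document}
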